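\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\ve}{\varepsilon}
\newcommand{\G}{\mathcal{G}}

\title{A short proof of the expansion of residual empirical processes\\
for long and short memory time series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper gives an elementary proof of the uniform expansion of Chan and
Ling [\textit{Ann. Statist.} \textbf{36} (2008) 2453--2470] for the residual
empirical process of a time series regression model. The proof consists of a
Taylor expansion and an exponential bound on one finite lattice. It treats long
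and short memory together and uses no tightness or limit theorem for the
empirical process of the noise. The same argument works under weaker
conditions and gives a bound on the remainder.

\medskip
\noindent\textit{AMS subject classifications.} Primary 62G30; secondary 62M10.

\noindent\textit{Key words and phrases.} Empirical process, exponential
supermartingale, long memory, residuals, stochastic regression.
\end{abstract}

\section{Introduction}\label{s1}

Consider a regression model whose noise is a linear process,
\begin{equation}\label{model}
y_t=\beta'X_t+\ve_t,\qquad \ve_t=\sum_{i=0}^{\infty}a_ie_{t-i}.
\end{equation}
The innovations $\{e_t:t\in\mathbb{Z}\}$ are i.i.d.\ with mean zero and finite
variance $\sigma_e^2$. The coefficients are $a_0=1$ and $a_k=k^{H-3/2}L_0(k)$,
where $H<1$ and $L_0$ is slowly varying. The noise has long memory if $H>1/2$
and short memory if $H<1/2$. The regressors take values in $\mathbb{R}^p$, and
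either each $X_t$ is $\sigma\{\ve_s:s<t\}$-measurable or the sequence $\{X_t\}$
is independent of $\{\ve_t:t\in\mathbb{Z}\}$.

Inference on the distribution function $F$ of $\ve_t$ has to rely on the
residuals $\hat\ve_t=y_t-\hat\beta_n'X_t$, where $\hat\beta_n$ estimates
$\beta$. With $\sigma_n^2=\operatorname{var}(\sum_{t=1}^n\ve_t)$, one is thus
led to compare
\[
K_n(x)=\frac1{\sigma_n}\sum_{t=1}^n[I(\ve_t\le x)-F(x)]
\quad\mbox{and}\quad
\hat K_n(x)=\frac1{\sigma_n}\sum_{t=1}^n[I(\hat\ve_t\le x)-F(x)].
\]
The limit theory of $K_n$ was developed by Ho and Hsing (1996) and Wu (2003).
The main result of Chan and Ling (2008), their Theorem 2.1, states that
$\hat K_n-K_n$ is uniformly close to a random multiple of $F'$.

Their proof has several layers. The parameter set is covered by small balls.
For each ball, Rosenthal's inequality gives fourth-moment bounds, which are
summed over an infinite grid of values of $x$. The passage from this grid to the
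real line leaves an oscillation of $K_n$, and this is controlled by the
tightness theorems of Ho and Hsing (1996) and Wu (2003). Lorek and Kulik (2011)
obtain second-order expansions along similar lines, again with a tightness-type
lemma for the empirical process of the noise.

This paper shortens the argument by two changes. First, both indicators in
$I(\hat\ve_t\le x)-I(\ve_t\le x)$ are rounded to a lattice, in opposite
directions, and the rounding error is measured by the conditional distribution
function of $\ve_t$, which is Lipschitz. No oscillation of $K_n$ is left over,
so the tightness theorems are not needed. Second, we use an exponential bound,
whose cost is only logarithmic in the size of the lattice. Hence $x$ and the
estimator can be rounded in one step, on a lattice so fine that the total
rounding error is bounded by a constant. This removes the covering by balls,
the fourth-moment calculations and the iterated limits.

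The tools themselves are classical. The combination of a grid, monotonicity and
an exponential bound goes back to Bahadur (1966), and Lemma~\ref{lemA} is a
simple case of the supermartingale bound behind Freedman's (1975) inequality.
For exponential martingale inequalities applied to residuals with i.i.d.\ noise,
see Lee and Wei (1999) and Johansen and Nielsen (2016). The closest arguments
for dependent noise are those of Wu (2005), for sample quantiles, and Wu (2007),
for $M$-estimation with nonrandom regressors. Both split the process into a
martingale and a smooth part, and bound the martingale by an exponential
inequality on a grid. That splitting and our Taylor step also appear in Chan and
Ling (2008). Our contribution is to show that these tools alone give the whole
theorem.

Section~\ref{s2} states and proves the expansion, and Section~\ref{s3} records
what the proof gives under weaker conditions. The one lemma required is proved
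in the Appendix.

\section{A general result}\label{s2}

Denote the distribution function of $e_t$ by $G_0$, and put
\[
\xi_{t-1}=\ve_t-e_t,\qquad
A_t(x)=G_0'(x-\xi_{t-1})-E[G_0'(x-\xi_{t-1})].
\]
When $\sum_j|a_j|<\infty$, let $\sigma^2=\lim_{n\to\infty}\sigma_n^2/n$.
Throughout, $\|\cdot\|$ is the Euclidean norm and $\sup_x$ is taken over
$\mathbb{R}$. The assumptions and the theorem below are those of Chan and Ling
(2008).

\begin{assumption}\label{as1}
(a) One of the following holds: $1/2<H<1$; $H<1/2$ and $\sigma>0$; or $H=1/2$,
$\sum_j|a_j|<\infty$ and $\sigma>0$.
(b) $Ee_t^4<\infty$, and the first three derivatives of $G_0$ exist and are
bounded, continuous and integrable.
\end{assumption}

\begin{assumption}\label{as2}
There are nonrandom invertible $p\times p$ matrices $\delta_n$ for which
\begin{itemize}
\item[(a)] $\delta_n^{-1}(\hat\beta_n-\beta)=O_p(1)$,
\item[(b)] $\sum_{t=1}^nE\|\delta_n'X_t\|=O(\sigma_n)$,
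\item[(c)] $\sum_{t=1}^nE\|\delta_n'X_t\|^2=o(\sigma_n)$,
\item[(d)] $\sup_x\|\sum_{t=1}^nA_t(x)\delta_n'X_t\|=o_p(\sigma_n)$.
\end{itemize}
\end{assumption}

\begin{theorem}\label{thm}
Let $R_n=\sigma_n^{-1}(\hat\beta_n-\beta)'\sum_{t=1}^nX_t$. Under
Assumptions~\ref{as1} and~\ref{as2}, $R_n=O_p(1)$ and
\[
\sup_x|\hat K_n(x)-K_n(x)-R_nF'(x)|=o_p(1).
\]
\end{theorem}

\begin{remark}\label{rem1}
Assumption~\ref{as1}(a) will be used only through
\begin{equation}\label{growth}
\log n=o(\sigma_n)\qquad\mbox{and}\qquad\sigma_n=O(n).
\end{equation}
The second relation is Minkowski's inequality. The first follows from $\sigma>0$
if $H\le1/2$. If $H>1/2$, then $a_0+\cdots+a_j\to\infty$, and the contribution of
$e_1,\ldots,e_n$ to the variance gives
$\sigma_n^2/n\ge\sigma_e^2n^{-1}\sum_{j=0}^{n-1}(a_0+\cdots+a_j)^2\to\infty$.
\end{remark}

\begin{remark}\label{rem2}
Let $\G_t=\sigma\{e_s,X_{s+1}:s\le t\}$. For either type of regressor, $X_t$ and
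$\xi_{t-1}$ are $\G_{t-1}$-measurable and $e_t$ is independent of
$\G_{t-1}$.\footnote{Regressors independent of $\{\ve_t\}$ are also independent
of $\{e_t\}$, a fact used tacitly by Chan and Ling (2008). Indeed, the two
sequences have the same closed linear span. If $\sum_jb_je_j\in L^2$ is
orthogonal to every $\ve_t$, then the convolution $a*b$ vanishes. The Fourier
transform of a nonzero one-sided square-summable sequence is nonzero almost
everywhere [Rudin (1987), Theorem 17.18], so $b=0$.}
Hence $P(\ve_t\le x\mid\G_{t-1})=G_0(x-\xi_{t-1})$. Taking expectations and
differentiating, which is allowed because $G_0'$ is bounded, we get
$F'(x)=E[G_0'(x-\xi_{t-1})]$.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm}]
Put $z_t=\delta_n'X_t$ and $\hat u=\delta_n^{-1}(\hat\beta_n-\beta)$. Then
$\hat\ve_t=\ve_t-\hat u'z_t$, and $R_n=\sigma_n^{-1}\hat u'\sum_tz_t=O_p(1)$ by
Assumptions~\ref{as2}(a) and (b). Let $c$ be a common bound for $G_0'$ and
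$|G_0''|$. For $\theta=(x,u)\in\mathbb{R}\times\mathbb{R}^p$, define
$h_t(\theta)=x+u'z_t$ and
\begin{equation}\label{NQM}
N(\theta)=\sum_{t=1}^nI\bigl(\ve_t\le h_t(\theta)\bigr),\qquad
Q(\theta)=\sum_{t=1}^nG_0\bigl(h_t(\theta)-\xi_{t-1}\bigr),\qquad
M=N-Q.
\end{equation}
Thus $\sigma_n[\hat K_n(x)-K_n(x)]=N(x,\hat u)-N(x,0)$. Since
$G_0'(x-\xi_{t-1})=F'(x)+A_t(x)$, Taylor's formula gives
\begin{equation}\label{taylor}
\Biggl|Q(x,\hat u)-Q(x,0)-\sigma_nR_nF'(x)-\hat u'\sum_{t=1}^nA_t(x)z_t\Biggr|
\le c\|\hat u\|^2\sum_{t=1}^n\|z_t\|^2 .
\end{equation}
By Assumptions~\ref{as2}(a), (c) and (d), the right-hand side and the term
containing $A_t$ are $o_p(\sigma_n)$ uniformly in $x$. In view of
(\ref{growth}), the theorem will follow from
\begin{equation}\label{goal}
\sup_x|M(x,\hat u)-M(x,0)|=O_p\bigl(\sqrt{\sigma_n\log n}\bigr).
\end{equation}
Take $n>p$ so large that $\lambda=(\log n/\sigma_n)^{1/2}\le1$.

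\medskip
\noindent\textit{Step 1: the lattice.}
Let $\Gamma=n^{-2}\mathbb{Z}^{p+1}\cap[-3n,3n]^{p+1}$, and put
\begin{equation}\label{dW}
d(\theta,\eta)=c\sum_{t=1}^n|h_t(\theta)-h_t(\eta)|,\qquad
W=\sum_{\theta,\eta\in\Gamma}
\exp\bigl\{\lambda[M(\theta)-M(\eta)]-\lambda^2d(\theta,\eta)\bigr\}.
\end{equation}
Then $W\ge1$, and $EW\le|\Gamma|^2\le(7n^3)^{2p+2}$ by Lemma~\ref{lemA}. So
$\log W=O_p(\log n)$ by Markov's inequality. No summand exceeds $W$, and
therefore
\begin{equation}\label{lattice}
|M(\theta)-M(\eta)|\le\lambda\,d(\theta,\eta)+\lambda^{-1}\log W
\qquad\mbox{for all }\theta,\eta\in\Gamma.
\end{equation}
From now on we argue pathwise on the event
$\{\|\hat u\|\le\sqrt n,\ \max_{t\le n}\|z_t\|\le\sqrt n\}$. Its probability
tends to one, because $\hat u=O_p(1)$ and
$\sum_t\|z_t\|^2=o_p(\sigma_n)=o_p(n)$.

\medskip
\noindent\textit{Step 2: $|x|\le2n$.}
Write $\theta=(x,\hat u)$ and $\eta=(x,0)$. Let $v$ be a point of
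$n^{-2}\mathbb{Z}^p$ nearest to $\hat u$, so that
$|(v-\hat u)'z_t|\le\sqrt p\,n^{-3/2}\le1/n$. Choose $x^\pm\in n^{-2}\mathbb{Z}$
with $1/n\le\pm(x^\pm-x)\le2/n$. The points $\theta^\pm=(x^\pm,v)$ and
$\eta^\pm=(x^\pm,0)$ lie in $\Gamma$, and for all $t\le n$,
\[
0\le\pm[h_t(\theta^\pm)-h_t(\theta)]\le3/n,\qquad
0\le\pm[h_t(\eta^\pm)-h_t(\eta)]\le3/n.
\]
It follows that $N(\theta^-)\le N(\theta)\le N(\theta^+)$ and
$|Q(\theta^\pm)-Q(\theta)|\le3c$, and likewise for $\eta$. Consequently,
\[
M(\theta^-)-M(\eta^+)-6c\le M(\theta)-M(\eta)\le M(\theta^+)-M(\eta^-)+6c .
\]
Moreover, $d(\theta^\pm,\eta^\mp)\le c\|\hat u\|\sum_t\|z_t\|+6c$. By
(\ref{lattice}) and Assumptions~\ref{as2}(a) and (b),
\[
\sup_{|x|\le2n}|M(x,\hat u)-M(x,0)|
\le c\lambda\|\hat u\|\sum_{t=1}^n\|z_t\|+\frac{\log W}{\lambda}+12c
=O_p\bigl(\sqrt{\sigma_n\log n}\bigr).
\]

\medskip
\noindent\textit{Step 3: $|x|>2n$.}
Since $|\hat u'z_t|\le n$, both $x$ and $x+\hat u'z_t$ lie outside $[-n,n]$. For
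every $y$ outside this interval,
\[
|I(\ve_t\le y)-G_0(y-\xi_{t-1})|
\le I(|\ve_t|>n)+G_0(-n-\xi_{t-1})+1-G_0(n-\xi_{t-1}).
\]
The sum of the right-hand side over $t\le n$ therefore bounds both
$|M(x,\hat u)|$ and $|M(x,0)|$. This sum does not depend on $x$, and its mean is
$2nP(|\ve_1|>n)\le2E|\ve_1|$, so it is $O_p(1)$. Together with Step 2, this
proves (\ref{goal}).
\end{proof}

\section{Residual empirical process under weaker conditions}\label{s3}

The preceding proof uses neither the fourth moment of $e_t$ nor the third
derivative of $G_0$. The form of $a_k$ and the definition of $\sigma_n$ enter
only through (\ref{growth}). We therefore have the following extension.

\begin{corollary}\label{cor}
In model \textup{(\ref{model})}, let $\{a_i\}$ be any square-summable sequence
with $a_0=1$, and let $G_0$ have a bounded Lipschitz density. Let $\sigma_n$ be
any positive numbers satisfying \textup{(\ref{growth})}, and use them in $K_n$,
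$\hat K_n$, $R_n$ and Assumption~\ref{as2}. If
Assumptions~\ref{as2}\textup{(a)--(c)} hold, then
\begin{align*}
&\sup_x\Biggl|\hat K_n(x)-K_n(x)-R_nF'(x)
-\frac1{\sigma_n}(\hat\beta_n-\beta)'\sum_{t=1}^nA_t(x)X_t\Biggr|\\
&\qquad=O_p\Biggl(\sqrt{\frac{\log n}{\sigma_n}}
+\frac1{\sigma_n}\sum_{t=1}^nE\|\delta_n'X_t\|^2\Biggr).
\end{align*}
If Assumption~\ref{as2}\textup{(d)} also holds, so does the conclusion of
Theorem~\ref{thm}.
\end{corollary}

\begin{proof}
Let $c$ bound $G_0'$ and its Lipschitz constant. The proofs of (\ref{taylor})
and (\ref{goal}) are unchanged, and neither uses Assumption~\ref{as2}(d). Add
the two bounds and divide by $\sigma_n$.
\end{proof}

\begin{remark}
Chan and Ling (2008) obtain their expansions for stochastic regression and
unstable autoregression by verifying Assumption~\ref{as2} in each model. That
verification does not depend on how Theorem~\ref{thm} is proved, and we do not
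repeat it. The limit theory of $K_n$ is needed only afterwards, to turn the
expansion into a limit distribution for $\hat K_n$. At that stage $K_n$ and
$R_nF'$ may cancel to first order, as they do for long-memory regression with an
estimated intercept; see Lorek and Kulik (2011).
\end{remark}

\appendix
\setcounter{section}{1}
\setcounter{lemma}{0}
\setcounter{equation}{0}
\section*{Appendix: Technical lemma}

Let $M$ and $d$ be as in (\ref{NQM}) and (\ref{dW}).

\begin{lemma}\label{lemA}
For nonrandom $\theta,\eta\in\mathbb{R}^{p+1}$ and $0<\lambda\le1$,
\[
E\exp\bigl\{\lambda[M(\theta)-M(\eta)]-\lambda^2d(\theta,\eta)\bigr\}\le1.
\]
\end{lemma}

\begin{proof}
Put $Y_t=I(\ve_t\le h_t(\theta))-I(\ve_t\le h_t(\eta))$ and
$d_t=c|h_t(\theta)-h_t(\eta)|$. Both thresholds are $\G_{t-1}$-measurable, and
$Y_t^2$ is the indicator that $\ve_t$ falls between them. By Remark~\ref{rem2},
\[
\mu_t:=E(Y_t\mid\G_{t-1})
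=G_0\bigl(h_t(\theta)-\xi_{t-1}\bigr)-G_0\bigl(h_t(\eta)-\xi_{t-1}\bigr),
\qquad E(Y_t^2\mid\G_{t-1})=|\mu_t|\le d_t .
\]
Since $\exp(s)\le1+s+s^2$ for $|s|\le1$,
\[
E[\exp(\lambda Y_t)\mid\G_{t-1}]\le1+\lambda\mu_t+\lambda^2d_t
\le\exp(\lambda\mu_t+\lambda^2d_t).
\]
Thus the $\G_t$-measurable variable $\exp\{\lambda(Y_t-\mu_t)-\lambda^2d_t\}$ has
conditional mean at most one given $\G_{t-1}$. By successive conditioning, the
product of these variables over $t=1,\ldots,n$ has mean at most one, which is
the assertion.
\end{proof}

\end{document}
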